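# Completeness of the higher-order bulk–boundary correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a crystalline free-fermion phase can be symmetrically gapped on all faces, hinges and corners of a polyhedral crystal if and only if it is stably atomic. This holds in every dimension, for every space group (magnetic or nonsymmorphic), in every Altland–Zirnbauer class, and for every symmetric convex polytope with rational facets. For band insulators, the bulk K-group modulo atomic insulators is isomorphic to the K-group of the boundary. In all classes, the boundary map lowers the real-space dimension of a non-atomic phase by exactly one. We also determine when higher-order phases exist without point-group symmetry. The main tool is a resolution of the crystal by finite samples in equivariant KK-theory.

## 1. Introduction

A crystalline insulator is called topological in two senses. In band theory, its class is not an integer combination of atomic insulators [3, 19]. In the theory of higher-order phases, no symmetric boundary condition gaps all its faces, hinges and corners. The basic expectation of the subject is that the two notions agree, and that the boundary states determine the bulk phase up to atomic insulators. We prove this.

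**Previous rigorous results.** Ojito, Prodan and Stoiber [18] gave the problem a precise form. They attach to a polyhedral crystal a groupoid C\*-algebra and maps $\delta^1,\dots,\delta^d$, where $\delta^r$ is the obstruction to gapping the boundary of codimension $r$. They determine $\delta^2$ for a quarter plane with a mirror symmetry, and its image for a square wire with inversion, $C_2T$ or $C_4T$ symmetry. They observe that the higher maps "elude systematic computation", and they expect these maps to vanish in the absence of point-group symmetry. Hayashi [10] proved the second-order correspondence for inversion symmetry on rectangles and rectangular prisms. Gomi and Thiang [8] proved a first-order correspondence for a glide-symmetric edge.

**Previous results in physics.** Trifunovic and Brouwer [23] formulated the general correspondence and argued for it for order-two symmetries. For time-reversal invariant insulators with spin–orbit coupling, a surface classification [14] and a bulk classification [22] were found to agree for the 230 space groups. Cornfeld and Carmeli [5] use the correspondence as the basis of their classification. Yuan and Qi [24] call it a folk theorem and relate it, for strong phases, to Bott periodicity. I know of no earlier proof for general space groups or general shapes.

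**What is new.** Theorem A identifies the joint kernel of all the $\delta^r$ and gives a bulk–boundary isomorphism for band insulators. Theorem B determines the dimension of the boundary anomaly. Theorem C decides when higher-order phases exist without point-group symmetry.

**Idea of the proof.** In one dimension, a chain of $N+1$ sites minus a chain of $N$ sites is one unit cell. In general, we translate a large polytope across the lattice. The resulting finite samples label the cells of a periodic decomposition of space, and we let the infinite crystal label the empty cell. Convexity makes the augmented chain complex exact near every observer. So the infinite crystal is an alternating sum of finite samples.

The construction is inspired by the cellular resolutions of Bayer and Sturmfels [2], and by the resolutions of the diagonal of a toric variety in [7, 9], which build on work of Bondal. No results from those papers are used.

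## 2. Setting and results

All C\*-algebras are real and separable, and may be $\mathbb Z/2$-graded. A complex algebra, regarded as real, has its usual complex K-groups. Let $V=\mathbb R^d$ with $d\ge1$, and fix the following data.

* A discrete group $G$ acting properly and cocompactly by isometries on $V$. Let $\Lambda\subset V$ be its lattice of translations.
* A nonempty, closed, discrete, $G$-invariant set of sites $\mathcal L\subset V$.
* A compact $d$-dimensional polytope $P=\{y:n_i(y)\le b_i,\ i\in I\}$, invariant under the linear parts of the elements of $G$. Here $I$ indexes the facets and each $n_i\in\Lambda^*$ is primitive.
* A $G$-C\*-algebra $D$, which encodes the symmetry class.

### The crystal algebra

For a nonempty face $F$ of $P$, including $F=P$, let $I(F)$ index the facets containing $F$. Put
$$C_F=\{y:n_i(y)\le0\text{ for all } i\in I(F)\}.$$
An observer in a very large crystal sees one of the patterns in
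$$X_r=\{(C_F+w)\cap\mathcal L:\ w\in V,\ \operatorname{codim}F\le r\},\qquad X=X_d.$$
We give $X$ the product topology of $\{0,1\}^{\mathcal L}$. By Lemma 1 below, $X$ is locally compact, and $\{\mathcal L\}=X_0\subset\dots\subset X_d$ are closed invariant subsets. Since $w$ is arbitrary, all lattice terminations of the given shape are included.

For a locally closed invariant set $\Omega\subset X$, write
$$K_n[\Omega]=K_n\big((C_0(\Omega)\otimes D)\rtimes G\big).$$
The bulk group is $K_n[X_0]=K_n(D\rtimes G)$. The total boundary map $\partial$ belongs to the exact sequence
$$K_n[X]\longrightarrow K_n[X_0]\xrightarrow{\ \partial\ }K_{n-1}[X\setminus X_0]\longrightarrow K_{n-1}[X].\tag{1}$$

Let $K_n^{(r)}$ be the image of $K_n[X_r]\to K_n[X_0]$. Following [18], we call its elements *gappable up to codimension $r$*. The map $\delta^r$ of [18] has domain $K^{(r-1)}_n$ and kernel $K_n^{(r)}$.

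**Relation to [18].** Take $\mathcal L=\Lambda$ and $G=\Lambda\rtimes\Gamma$, with $\Gamma$ a finite group of point and internal symmetries. The groupoid of [18] is the reduction of $X\rtimes\Lambda$ to $\{S\in X:0\in S\}$. Its algebra is therefore a full $\Gamma$-invariant corner of the complexified crossed product.

By the twisted Green–Julg theorem [15], the twisted $\Gamma$-equivariant K-groups of [6, 18] are our groups with $D=\operatorname{End}_{\mathbb C}(\mathcal V)$. Here $\mathcal V$ is a finite-dimensional graded projective unitary–antiunitary representation with the appropriate twist. If no symmetry anticommutes with the Hamiltonian, then $D$ is trivially graded and $n=0$. We call this the *band insulator* case.

Other choices of $D$ describe disorder or a magnetic field. The wire of [18] is obtained with $V=\mathbb R^2$, by absorbing the remaining translations into $D$.

### Atomic classes and dimension

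A class in $K_n[\Omega]$ is *atomic* if it is a sum of classes coming from the subalgebras $(C_0(\Omega)\otimes D)\rtimes H$ with $H\subset G$ finite. Let $\mathrm{At}_n\subset K_n[X_0]$ be the group of atomic bulk classes. For band insulators it is generated by the band representations, so it contains the obstructed atomic and fragile phases.

Fix a $G$-invariant triangulation of $V$ in which stabilizers fix simplices pointwise. Let $V^k$ be its $k$-skeleton, with $V^{-1}=\emptyset$. Define
$$\Phi_kK_n[\Omega]=\operatorname{im}\Big(KK_n^G\big(C_0(V^k),C_0(\Omega)\otimes D\big)\xrightarrow{\text{assembly}}K_n[\Omega]\Big).$$
This is the real-space filtration of [21, 22]. It consists of the classes carried by a periodic network of dimension at most $k$, and by cellular approximation it does not depend on the triangulation.

We have $\Phi_{-1}=0$. Every finite subgroup of $G$ fixes a vertex, so $\Phi_0$ is the group of atomic classes.

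### Results

**Theorem A (completeness).** *For all data as above and all $n$:*

1. *Every class in $K_n[X]$ is atomic.*
2. *A bulk class is gappable on the whole boundary if and only if it is atomic:*
$$K_n^{(d)}=\ker\partial=\mathrm{At}_n.$$
3. *If $K_{n-1}(D\rtimes H)=0$ for every finite $H\subset G$, then $\partial$ induces an isomorphism*
$$K_n[X_0]/\mathrm{At}_n\ \cong\ K_{n-1}[X\setminus X_0].$$
*This hypothesis holds for all band insulators.*

In particular, complete gappability does not depend on the shape $P$. For band insulators, neither does the group of boundary anomalies.

**Theorem B (dimension).** *Let $x\in K_n[X_0]$ and $0\le k,r\le d$.*

1. *$x\in\Phi_k$ if and only if $\partial x\in\Phi_{k-1}$.*
2. *If $x$ is gappable up to codimension $r$, then $x\in\Phi_{d-r}$.*

Thus a phase that needs building blocks of dimension $k\ge1$ has $\delta^rx\ne0$ for some $r\le d-k+1$, on every shape. Part 2 has no converse in general. A stack of Chern layers in three dimensions lies in $\Phi_2$, but its periodic family of edge modes fills a whole face.

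**Theorem C (no point-group symmetry).** *Let $G=\mathcal L=\Lambda$ act trivially on $D$. Let $m$ be the index in $\Lambda^*$ of the subgroup generated by the $n_i$. The maps $\delta^r$ with $r\ge2$ vanish in all degrees if and only if multiplication by $m$ is injective on $K_*(D)$.*

With all terminations included, the expectation in [18, §5.1] therefore holds for every such polytope in the complex classes. It holds for all eight real classes exactly when $m$ is odd.

## 3. Geometry of large samples

Each $n_i(\mathcal L)$ is a finite union of cosets of $\mathbb Z$, hence is closed and discrete in $\mathbb R$. For each face $F$, fix a point $p_F$ in its relative interior.

**Lemma 1.** *The set $X_r\cup\{\emptyset\}$ is closed in $\{0,1\}^{\mathcal L}$, and $X_r\setminus X_{r-1}$ is discrete. The translations fixing a point of $X_r\setminus X_{r-1}$ form a group of rank at most $d-r$.*

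*Proof.* Let a sequence in $X_r$ converge to $S\neq\emptyset$. After passing to a subsequence, it has the form $(C_F+w_j)\cap\mathcal L$ with $F$ fixed. We may also assume $I(F)=I'\sqcup I''$, where:

* for $i\in I'$, the numbers $n_i(w_j)$ are bounded and $\{a\in\mathcal L:n_i(a)\le n_i(w_j)\}$ does not depend on $j$;
* for $i\in I''$, $n_i(w_j)\to+\infty$.

If $I''=\emptyset$, the subsequence is constant. Otherwise, subtract a bounded correction from $w_j$, for large $j$, to get a vector $w$ with $n_i(w)=0$ on $I'$ and $n_i(w)>0$ on $I''$. For small $\varepsilon>0$, the point $p_F-\varepsilon w$ lies in the relative interior of a face $F'\supsetneq F$ with $I(F')=I'$. Hence $S=(C_{F'}+w_1)\cap\mathcal L\in X_{r-1}$. This proves the first two claims.

For $i\in I(F)$, the function $n_i$ is bounded above on $(C_F+w)\cap\mathcal L$. So it vanishes on every translation preserving this pattern. This proves the last claim. ∎

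For finite nonempty $A\subset\mathcal L$, the set $U(A)=\{S\in X:A\subset S\}$ is compact and open. By Stone–Weierstrass, the functions $1_{U(A)}$ span a dense subalgebra of $C_0(X)$.

Fix $R>0$, and let $B(u)$ be the closed ball of radius $R$ about $u$. For $t>0$, define the *finite samples*
$$S_v=(tP+v)\cap\mathcal L,\qquad v\in V.$$
They satisfy $gS_v=S_{gv}$ for $g\in G$.

**Lemma 2.** *For all sufficiently large $t$, every $S_v$ is nonempty and the following hold.*

*(a) If $S_v\cap B(u)\ne\emptyset$, there is $S\in X$ with $S\cap B(u)=S_v\cap B(u)$.*

*(b) For $S\in X$, the set $\{v:S_v\subset S\}$ is convex.*

*(c) If $S\in X$ and $S\cap B(u)\neq\emptyset$, there is $v$ with $S\cap B(u)\subset S_v\subset S$.*

*Proof.* (a) Choose $p\in P$ with $tp+v\in B(u)$. Let $J$ be the set of $i$ for which the inequality $n_i\le tb_i+n_i(v)$ fails somewhere on $B(u)$. Then $b_i-n_i(p)\le2R|n_i|/t$ for $i\in J$.

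If the facets indexed by a subset of $I$ have no common point, the maximum of their functions $b_i-n_i$ has a positive minimum on $P$. So for large $t$, independently of $u$ and $v$, we have $J\subset I(F)$ for some face $F$. Then $tP+v$ and $C_F+tp_F+v$ agree on $B(u)$.

(b) Let $\theta_i(v)$ be the largest element of $n_i(\mathcal L)$ not exceeding $tb_i+n_i(v)$. It is within $1$ of that bound. Hence the hyperplane $\{n_i=\theta_i(v)\}$ meets $tP+v$ in a set containing a $(d-1)$-ball whose radius tends to infinity with $t$, uniformly in $v$.

The sites in this hyperplane form a nonempty set invariant under the rank $d-1$ lattice $\Lambda\cap\ker n_i$. For large $t$ the ball therefore contains a site. Thus $S_v\ne\emptyset$ and $\max n_i(S_v)=\theta_i(v)$.

For $S=(C_F+w)\cap\mathcal L$, it follows that
$$\{v:S_v\subset S\}=\bigcap_{i\in I(F)}\{v:\theta_i(v)\le n_i(w)\}.$$
Each set on the right is a half-space, because $\theta_i(v)$ is a nondecreasing function of $n_i(v)$.

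(c) After a translation, it suffices to show the following: if $C_F\cap B(u)$ is nonempty, then some translate of $tP$ contains it and lies in $C_F$.

Let $e_1,\dots,e_l$ generate $C_F$ as a convex cone. Choose $\mu>0$ with $\mu|n_i(e_j)|\ge2R|n_i|$ whenever $n_i(e_j)\ne0$. Take $y_0=\sum\alpha_je_j\in C_F\cap B(u)$ with $\alpha_j\ge0$, and put
$$y_1=\sum_j\max(\alpha_j-\mu,0)\,e_j\in C_F.$$

Let $y\in C_F\cap B(u)$ and $i\in I(F)$. If $n_i(y_1)=0$, then $n_i(y-y_1)\le0$. Otherwise some $j$ has $\alpha_j>\mu$ and $n_i(e_j)<0$. Then $n_i(y_0-y_1)\le-2R|n_i|$, and again $n_i(y-y_1)\le0$.

So $y-y_1$ lies in $C_F$ and has norm at most $2R+\mu\sum|e_j|$. For large $t$, all such vectors lie in $t(P-p_F)$. Hence
$$C_F\cap B(u)\subset y_1+t(P-p_F)\subset C_F.\qquad∎$$

## 4. Resolving the crystal by finite samples

Let $\mathrm{Loc}_R\subset C_0(X\times V)$ consist of the functions $f$ such that

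* $f(S,u)=f(S',u)$ whenever $S\cap B(u)=S'\cap B(u)$;
* $f(S,u)=0$ whenever $S\cap B(u)=\emptyset$.

These are C\*-subalgebras, invariant under the diagonal action of $G$ and increasing with $R$. Their union is dense, since it contains $1_{U(A)}\otimes\psi$ for every $\psi\in C_c(V)$. Let $\iota_R$ be the inclusion.

**Proposition 3.** *For every $R>0$ there are a countable $G$-set $Z$ with finite stabilizers, an equivariant homomorphism $\pi:\mathrm{Loc}_R\to C_0(Z\times V)$, and a class $\lambda\in KK^G(C_0(Z),C_0(X))$ such that*
$$[\iota_R]=(\lambda\otimes1_{C_0(V)})\circ[\pi]\quad\text{in }KK^G\big(\mathrm{Loc}_R,\,C_0(X\times V)\big).$$

*Proof.* Fix $t$ as in Lemma 2.

**Step 1: cells and flags.** The hyperplanes $\{v:n_i(a-v)=tb_i\}$, with $a\in\mathcal L$ and $i\in I$, form a locally finite $G$-invariant arrangement. They cut $V$ into bounded, relatively open, convex cells. The sample $S_v$ is constant on each cell $c$; call it $S_c$. Write $c'<c$ if $c'$ is a proper face of $c$. In that case $S_{c'}\supset S_c$, because $P$ is closed.

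Let $Z$ be the set of flags $\sigma=(c_0<\dots<c_p)$ with $p\ge0$, and call $p$ the degree of $\sigma$. These are the simplices of the barycentric subdivision. The group $G$ acts on $Z$ with finite stabilizers and preserves the order within each flag. Put
$$S_\sigma^+=S_{c_0}\ \supset\ S_\sigma^-=S_{c_p}.$$

For a union of cells $Y$, let $\Delta(Y)$ be the simplicial complex of flags all of whose cells lie in $Y$. Then

$$\Delta(Y)\text{ is a deformation retract of }Y.\tag{2}$$

Indeed, a point of the open simplex $(c_0<\dots<c_p)$ lies in $c_p$. If $c_p\subset Y$, scale to zero the barycentric coordinates of the cells outside $Y$, and renormalize. This homotopy is continuous on $Y$ and keeps the point in $c_p$.

**Step 2: the maps $\pi$ and $\lambda$.** For $f\in\mathrm{Loc}_R$, define $f(S_v,u)=f(S,u)$ with $S$ as in Lemma 2(a). Put $f(S_v,u)=0$ if $S_v\cap B(u)=\emptyset$. This does not depend on the choice of $S$.

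The result is continuous in $u$. For $u$ near $u_0$ we have $\mathcal L\cap B(u)\subset\mathcal L\cap B(u_0)$, so the choice made at $u_0$ also works at $u$. Define
$$\pi(f)(\sigma,u)=f(S_\sigma^-,u).$$
This tends to zero as $u\to\infty$, uniformly in $\sigma$. For $u$ in a compact set, it vanishes for all but finitely many $\sigma$. So $\pi$ is an equivariant homomorphism into $C_0(Z\times V)$.

Let $U_\sigma=U(S_\sigma^+)$. Grade the Hilbert $C_0(X)$-module $\bigoplus_{\sigma\in Z}C(U_\sigma)$ by the parity of the degree. The algebra $C_0(Z)$ acts diagonally by compact operators. With the zero operator, this defines $\lambda$.

Now adjoin the empty flag $\varnothing$, of degree $-1$, with $U_\varnothing=X$. Consider the graded Hilbert $C_0(X\times V)$-module
$$\mathcal E=\bigoplus_{\sigma\in Z\cup\{\varnothing\}}C_0(U_\sigma\times V).$$
Its fibre at $(S,u)$ has an orthonormal basis consisting of $e_\varnothing$ and the $e_\sigma$ with $S_\sigma^+\subset S$. Label the basis vectors by
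$$\ell(\sigma)=S_\sigma^-\quad(\sigma\in Z),\qquad \ell(\varnothing)=S.$$
All labels are subsets of $S$, and deleting a cell from a flag can only enlarge its label.

Let $\Pi(f)e_\sigma=f(\ell(\sigma),u)\,e_\sigma$. Then $\Pi$ acts by compact operators, and
$$[\mathcal E,\Pi,0]=(\lambda\otimes1)\circ[\pi]-[\iota_R].$$
We must show that this class is zero.

**Step 3: a weighted boundary operator.** Let $\phi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ exactly on $[0,R]$, and equal to $1$ on $[R+1,\infty)$. For $A\subset\mathcal L$, put
$$z_u(A)=\prod_{a\in A}\phi(|a-u|).$$
Only finitely many factors differ from $1$, and $z_u(A)=0$ exactly when $A$ meets $B(u)$.

Let $\sigma_j$ be $\sigma$ with its $j$-th cell deleted. On basis vectors of the fibre, define $be_\varnothing=0$ and
$$b\,e_\sigma=\sum_{j=0}^p(-1)^j\,z_u\big(\ell(\sigma_j)\setminus\ell(\sigma)\big)\,e_{\sigma_j}.$$
Let $\rho$ be the diagonal matrix with entries $1-\phi(\operatorname{dist}(u,\ell(\sigma)))$. Define the matrix
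$$M=\rho\,(b+b^{\mathsf T})\,\rho.$$

Its entries are continuous in $(S,u)$. Locally in $u$, only finitely many entries of $\rho$ are nonzero, and by periodicity their number is uniformly bounded. So $M$ is a bounded, self-adjoint, odd, $G$-invariant operator on $\mathcal E$.

Fix $(S,u)$ and put $W=S\cap B(u)$. For $s\subset W$, define *block $s$* to be the closed span of the $e_\sigma$ with $\ell(\sigma)\cap B(u)=s$. The weight joining $\sigma$ to $\sigma_j$ is nonzero exactly when both lie in the same block. So $M$ preserves the blocks.

The operator $\Pi(f)$ is a scalar on each block, and is zero on the block $s=\emptyset$. In particular, $M$ commutes with $\Pi(f)$. A block with $s\neq\emptyset$ is finite-dimensional, and on it $\rho=1$.

**Step 4: each block with $s\ne\emptyset$ is an exact complex.** Rescale the basis by positive numbers:
$$e'_\sigma=z_u\big(\ell(\sigma)\setminus B(u)\big)\,e_\sigma.$$
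Then $be'_\sigma=\sum_j(-1)^je'_{\sigma_j}$, where the sum runs over the $\sigma_j$ in the same block as $\sigma$. Put
$$Y_s=\{v:s\subset S_v\subset S\},\qquad Y_s'=\bigcup_{a\in W\setminus s}Y_{s\cup\{a\}}.$$
Both are unions of cells.

The nonempty flags in the fibre with $s\subset\ell(\sigma)$ are exactly those of $\Delta(Y_s)$. Such a flag lies outside block $s$ if and only if its last cell lies in $Y'_s$. Since samples grow on passing to faces, this holds if and only if the flag lies in $\Delta(Y_s')$. The empty flag lies in block $W$. Therefore:

* block $W$ is the augmented chain complex of $\Delta(Y_W)$;
* for $s\subsetneq W$, block $s$ is the relative chain complex of $(\Delta(Y_s),\Delta(Y'_s))$.

By Lemma 2(b), each set
$$Y_s=\{v:S_v\subset S\}\cap\bigcap_{a\in s}(a-tP)$$
is convex. Each contains $Y_W$, which is nonempty by Lemma 2(c). So $Y_s$ is contractible. For $s\neq W$, the set $Y'_s$ is star-shaped about any point of $Y_W$, hence also contractible.

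By (2), all these complexes are exact. Consequently $M=b+b^{\mathsf T}$ is invertible on every block with $s\ne\emptyset$.

**Step 5: a uniform gap.** Fix a site $a$, and let $(S,u)$ range over the compact set $U(\{a\})\times B(a)$. The sum of the blocks with $a\in s$ is the span of the $e_\sigma$ with $a\in\ell(\sigma)$. This space is finite-dimensional, independent of $u$, and locally constant in $S$. On it, $M$ is a continuous family of invertible matrices, so its inverse is uniformly bounded.

There are finitely many $G$-orbits of sites. Hence there is $\varepsilon>0$ such that $M^2\ge\varepsilon^2$ on every block with $s\ne\emptyset$, at every $(S,u)$.

Let $\chi$ be a continuous odd function equal to $1$ on $[\varepsilon,\infty)$, and put $T=\chi(M)$. Then $T$ is odd, self-adjoint and invariant, and
$$[T,\Pi(f)]=0,\qquad (T^2-1)\Pi(f)=0.$$
So $(\mathcal E,\Pi,T)$ is a degenerate Kasparov module. Since $\Pi$ acts by compact operators, scaling $T$ to $0$ is an operator homotopy. Therefore $[\mathcal E,\Pi,0]=0$. ∎

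## 5. Proofs of Theorems A and B

### Standard facts

Return to the triangulation fixed in Section 2. For invariant subcomplexes $Y'\subset Y\subset V$ and a $G$-algebra $A$, put
$$h_n(Y,Y';A)=KK_n^G\big(C_0(Y\setminus Y'),A\hat\otimes D\big).$$
We use four standard facts.

**(K1)** The groups $h_*$ have long exact sequences of triples, natural for $KK^G$-morphisms in $A$. The groups
$$E_p^1(A):=h_*(V^p,V^{p-1};A)=\bigoplus_{\text{orbits of }p\text{-simplices }\tau}K_{*-p}\big((A\hat\otimes D)\rtimes G_\tau\big)$$
form the Bredon chain complex of $V$, whose differentials are alternating sums of induction maps [1, 17]. Write $E^2_p(A)$ for its homology.

**(K2)** In the variable $A$, the groups $h_*$ commute with inductive limits, and have natural long exact sequences for equivariant extensions of commutative algebras. See [4]. Both statements also reduce to finite groups by (K1) and the five lemma, using mapping cones for the second.

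**(K3)** The assembly map $h_n(V,\emptyset;A)\to K_n((A\hat\otimes D)\rtimes G)$ is a natural isomorphism, compatible with boundary maps.

**(K4)** The Bott element $\beta\in KK^G(\mathbb R,C_0(V)\hat\otimes\mathrm{Cl}(V))$ is invertible.

Facts (K3) and (K4) are the Dirac–dual Dirac theorem for the amenable group $G$ acting on Euclidean space [12, 13]. See also [11, 16], and [20] for the comparison of the real and complex theories.

For $k\ge0$, let
$$q_k:h_*(V,V^{k-1};A)\to h_*(V,V^k;A)$$
be the natural map. Its kernel is the image of $E^1_k(A)$.

### Three lemmas

**Lemma 4.** *Let $k\geq 0$. If $E^2_p(A)=0$ for all $p>k$, then $q_k=0$, and $h_*(V^k,\emptyset;A)\to h_*(V,\emptyset;A)$ is onto.*

*Proof.* The skeleton spectral sequence of the pair $(V,V^{k-1})$ is zero in the columns $p<k$. Its second page equals $E^2_p(A)=0$ in the columns $p>k$. So $E^1_k(A)$ maps onto $h_*(V,V^{k-1};A)$, and $q_k=0$. The map $h_*(V,\emptyset;A)\to h_*(V,V^k;A)$ factors through $q_k$, which gives the second claim. ∎

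**Lemma 5.** *Let $\Theta$ be a countable $G$-set. Suppose that the translations in each stabilizer form a group of rank at most $k$. Then $E_p^2(C_0(\Theta))=0$ for $p>k$.*

*Proof.* By additivity we may take $\Theta=G/L$. Decomposing $G/L$ into $G_\tau$-orbits identifies $E^1(C_0(G/L))$ with the Bredon chain complex of the $L$-space $V$, with coefficients $L/H\mapsto K_*(D\rtimes H)$.

Let $V_L$ be the span of the translations in $L$. The group $L$ acts on $V/V_L$ through a finite group, so it has a fixed point there. Thus $L$ preserves an affine subspace of dimension at most $k$. Orthogonal projection onto this subspace is an $L$-homotopy equivalence, and Bredon homology is invariant under such equivalences. ∎

**Lemma 6.** *Let $\Omega\subset X$ be locally closed and invariant. Let $\Theta\subset\Omega$ be closed, discrete and invariant. Then*
$$0\to E^1(C_0(\Omega\setminus\Theta))\to E^1(C_0(\Omega))\to E^1(C_0(\Theta))\to0$$
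*is an exact sequence of chain complexes.*

*Proof.* By the long exact sequence, it suffices to prove surjectivity in every degree. Let $H$ be a finite subgroup of $G$. The group $K_*((C_0(\Theta)\otimes D)\rtimes H)$ is a direct sum over the $H$-orbits $O\subset\Theta$.

Since $\Omega$ is totally disconnected, the points of $O$ have disjoint compact open neighbourhoods, permuted by $H$, each meeting $\Theta$ in one point. Their indicator functions give an $H$-equivariant homomorphism $C(O)\to C_0(\Omega)$ lifting the inclusion $C(O)\subset C_0(\Theta)$. So every summand lifts. ∎

### The key vanishing statement

**Proposition 7.** *For $A=C_0(X)$, we have $q_k=0$ for every $k\ge0$.*

*Proof.* Let $y\in h_n(V,V^{k-1};C_0(X))$. Its Bott image $\beta_*y$ has coefficients in $C_0(X\times V)\hat\otimes\mathrm{Cl}(V)$. By (K2), it comes from $\mathrm{Loc}_R\hat\otimes\mathrm{Cl}(V)$ for some $R$. By Proposition 3, it then lies in the image of $\lambda\otimes1$.

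The element $\beta$ is invertible, and exterior product with it commutes with $\lambda$. Hence $y=\lambda_*y'$ for some $y'\in h_n(V,V^{k-1};C_0(Z))$.

The stabilizers in $Z$ are finite, so $q_ky'=0$ by Lemmas 4 and 5. Therefore $q_ky=\lambda_*q_ky'=0$. ∎

### Proof of Theorem B

(1) Using (K3), let $\bar x$ be the image of $x$ in $h_n(V,V^{k-1};\mathbb R)$. By exactness,
$$x\in\Phi_k\iff q_k\bar x=0,\qquad\qquad \partial x\in\Phi_{k-1}\iff\partial\bar x=0.$$

Suppose $\partial\bar x=0$. Then $\bar x$ lifts to $h_n(V,V^{k-1};C_0(X))$, and Proposition 7 gives $q_k\bar x=0$.

Conversely, suppose $q_k\bar x=0$. Then $\bar x$ comes from $E^1_k(\mathbb R)$. By Lemma 6 for $X_0\subset X$, every element of this group lifts to $E^1_k(C_0(X))$. So $\partial\bar x=0$.

(2) We claim that $E^2_p(C_0(X\setminus X_r))=0$ for $p>d-r-1$. This is trivial for $r=d$. For the descending induction, apply Lemma 6 with $\Omega=X\setminus X_r$ and $\Theta=X_{r+1}\setminus X_r$. The homology of the subcomplex vanishes in the required range by induction. That of the quotient vanishes by Lemmas 1 and 5. This proves the claim.

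By Lemma 4, all of $K_{n-1}[X\setminus X_r]$ lies in $\Phi_{d-r-1}$; for $r=d$ the group is zero. If $x$ lifts to $K_n[X_r]$, then $\partial x$ comes from $K_{n-1}[X\setminus X_r]$, by naturality of boundary maps. Hence $\partial x\in\Phi_{d-r-1}$, and part 1 gives $x\in\Phi_{d-r}$. ∎

### Proof of Theorem A

Part 1 is Proposition 7 with $k=0$. Part 2 is Theorem B(1) with $k=0$, together with the exact sequence (1).

For part 3, the hypothesis says that $h_{n-1}(V,\emptyset;C_0(Z))=\bigoplus_{[\sigma]}K_{n-1}(D\rtimes G_\sigma)$ vanishes for every countable $G$-set $Z$ with finite stabilizers. By the proof of Proposition 7 with $k=0$, every class in $K_{n-1}[X]$ comes from such a group. So $K_{n-1}[X]=0$, and $\partial$ is onto.

For band insulators, $D\rtimes H$ is finite-dimensional and trivially graded. It is therefore a sum of matrix algebras over $\mathbb R$, $\mathbb C$ and $\mathbb H$, and each of these has $K_{-1}=0$. ∎

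## 6. Proof of Theorem C

By Theorem A, the higher maps vanish in degree $n$ if and only if $\ker\delta^1=\Phi_0$.

Put $\Lambda_i=\Lambda\cap\ker n_i$. The $i$-th component of $\delta^1$ is the boundary map of the Toeplitz extension for $\Lambda\cong\Lambda_i\oplus\mathbb Z$. By the Pimsner–Voiculescu sequence, its kernel is the image of $K_n(D\rtimes\Lambda_i)$. Thus
$$\ker\delta^1=\bigcap_i\operatorname{im}K_n(D\rtimes\Lambda_i).\tag{3}$$

By (K3), $K_*(D\rtimes\Lambda)$ is the K-homology of the torus $V/\Lambda$ with coefficients in $D$. The torus is stably a wedge of spheres. So, naturally in $\Lambda$,
$$\Phi_k/\Phi_{k-1}={\textstyle\bigwedge^k}\Lambda\otimes K_{n-k}(D).$$
We regard the elements of this group as alternating $k$-forms on $\Lambda^*$ with values in $K_{n-k}(D)$.

**Suppose multiplication by $m$ is injective.** Let $x\in\ker\delta^1\cap\Phi_k$ with $k\ge1$, and let $\omega$ be its form. By (3), $x$ is fixed by the map induced by a projection of $\Lambda$ onto $\Lambda_i$. Hence $\omega$ vanishes when one argument is $n_i$.

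The $n_i$ generate a subgroup containing $m\Lambda^*$, so $m\omega=0$. Therefore $\omega=0$ and $x\in\Phi_{k-1}$. By induction, $x\in\Phi_0$.

**Suppose it is not injective.** Then some $\xi\in K_{n-1}(D)$, for some $n$, has prime order $p$ dividing $m$. The $n_i$ do not span $\Lambda^*/p\Lambda^*$. So there is $\nu\in\Lambda\setminus p\Lambda$ with $p\mid n_i(\nu)$ for all $i$. Choose $x\in\Phi_1$ with form $\nu\otimes\xi$. This form is nonzero, so $x\notin\Phi_0$.

Since $n_i$ is primitive, $\nu$ is congruent modulo $p\Lambda$ to an element of $\Lambda_i$. So $x$ agrees modulo $\Phi_0$ with a class from $K_n(D\rtimes\Lambda_i)$. The image of that group contains $\Phi_0=\operatorname{im}K_n(D)$, and therefore contains $x$. By (3), $x\in\ker\delta^1$. ∎

**Example.** Take $\Lambda=\mathbb Z^2$ and $P=\{|y_1|+|y_2|\le1\}$, so that $m=2$. In class D, take Kitaev chains running in the direction $\nu=(1,1)$. The proof gives $\delta^1x=0$ and $\delta^2x\neq0$. This is a second-order phase with no point-group symmetry.

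Concretely, an edge on which the chains end has two Majorana modes per period, and these can be paired. Each corner has two terminations, which differ by one chain. One of the two carries an unpaired mode.

The example also shows that Theorem A needs all terminations. Keep only the four corners of one sample with an even number of chains. Pairing neighbouring chains then gaps the whole boundary, although the bulk class is not atomic.

## 7. Consequences and scope

**Symmetry indicators force boundary states.** By Theorem A, every additive bulk invariant that vanishes on atomic insulators is a function of $\partial x$. This applies to the symmetry indicators of [19] and to their analogues for magnetic space groups.

For example, take class A in three dimensions with inversion symmetry. Count the occupied odd-parity states at the eight invariant momenta. An orbital at an inversion centre contributes $0$, $4$ or $8$, so the count modulo $4$ vanishes on $\mathrm{At}_0$.

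Suppose the count is $2$ modulo $4$ and the Chern numbers vanish. Then $\delta^1x=0$, because the facet stabilizers contain only translations. The target of $\delta^3$ is zero, because corner stabilizers are finite. Hence $\delta^2x\ne0$. So there are protected hinge states on every centrosymmetric convex polyhedron with rational facets, whenever its faces are symmetrically gapped. For rectangular prisms, see [10, 18].

**The correspondence order by order.** Let $J^{(r)}$ be the image of $K_{n-1}[X\setminus X_r]$ in $K_{n-1}[X\setminus X_0]$. It consists of the boundary anomalies that can be moved into codimension greater than $r$. Exactness gives $K_n^{(r)}=\partial^{-1}J^{(r)}$. For band insulators, Theorem A(3) therefore gives
$$K_0^{(r-1)}/K_0^{(r)}\cong J^{(r-1)}/J^{(r)}\qquad(1\le r\le d).$$
This is a correspondence of the form proposed in [23], now with the full space group.

**Finite crystals.** In the setting of [18], consider a symmetric finite-range Hamiltonian $(H_S)_{S\in X}$ whose matrix elements depend only on the pattern within a fixed distance. By Lemma 2(a), the same rule defines Hamiltonians on all large samples. If the bulk is gapped and its class is not atomic, then
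$$\lim_{t\to\infty}\ \min_{v}\ \operatorname{dist}\big(0,\operatorname{spec}H_{(tP+v)\cap\mathcal L}\big)=0.$$

Indeed, by Theorem A the Hamiltonian is not invertible in the crystal algebra. The regular representations are jointly faithful. So for each $\varepsilon>0$, some $H_S$ has a finitely supported unit vector $\psi$ with $\|H_S\psi\|<\varepsilon$. By Lemma 2(c), for all large $t$ some sample agrees with $S$ on a large ball around the support of $\psi$, and the same estimate holds on that sample.

**Scope.** As in [18], the results concern free fermions and are stable, meaning that trivial bands may be added. A gapped boundary need not be charge neutral, so filling anomalies of obstructed atomic insulators are consistent with Theorem A. We determine the joint kernel of the maps $\delta^r$ and bound each kernel, but we do not give a closed formula for each individual $\delta^r$.
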